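\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newcommand\R{\mathbb R}
\newcommand\e{\varepsilon}
\renewcommand\O{\Omega}
\newcommand\la{\lambda}
\newcommand\n{\nabla}
\newcommand\pa{\partial}

\begin{document}

\title[Critical points near a small hole]
{Sharp bounds and exact counts for the critical points of positive solutions in domains with a small hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider uniformly bounded positive solutions of
\[
-\Delta u=f(u)\ \hbox{ in }\O\setminus\overline{B(P,\e)}\subset\R^N,\qquad u=0\ \hbox{ on the boundary},
\]
and count their critical points near the hole when $P$ is a critical point of the limit solution $u_0$. At a nondegenerate maximum with simple Hessian eigenvalues the number lies between $2$ and $2N$, with no further assumption, and both bounds are attained in every dimension. In the plane we also give the sharp bound for a double eigenvalue.

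The technical assumption in a theorem of Grossi and Luo turns out to be automatic when $u_0$ is a nondegenerate solution, but it cannot be dropped in general. For nondegenerate solutions we obtain an exact formula which allows multiple and zero eigenvalues of the Hessian. We also correct the lower bound previously stated for multiple eigenvalues.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\O\subset\R^N$, $N\ge2$, be a smooth bounded domain and let $f\in C^\infty(\R)$. It is an old problem to count the critical points of a solution of
\begin{equation}\label{P0}
\begin{cases}
-\Delta u=f(u),\quad u>0&\hbox{in }\O,\\
u=0&\hbox{on }\pa\O.
\end{cases}
\end{equation}
Under suitable convexity or symmetry assumptions there is only one \cite{ML,GNN,CC}. A hole changes the sum of the indices, by the Poincar\'e--Hopf theorem, but this does not determine the number of critical points.

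Grossi and Luo \cite{GL} began the exact count in $\O_\e=\O\setminus\overline{B(P,\e)}$, where $P\in\O$ and $\e$ is small. We keep their setting. Along a sequence $\e\to0$ we are given solutions $u_\e$ of
\begin{equation}\label{Pe}
\begin{cases}
-\Delta u=f(u),\quad u>0&\hbox{in }\O_\e,\\
u=0&\hbox{on }\pa\O_\e,
\end{cases}
\end{equation}
and a solution $u_0$ of \eqref{P0}, and we always assume that
\begin{equation}\label{bd}
|u_\e|\le C,\qquad u_\e\to u_0\ \hbox{ in }C^2_{loc}(\overline\O\setminus\{P\}).
\end{equation}
Fix $d>0$ such that $B(P,2d)\subset\O$ and $\n u_0\ne0$ in $\overline{B(P,d)}\setminus\{P\}$, and put
\[
n_\e=\sharp\{\hbox{critical points of $u_\e$ in }B(P,d)\cap\O_\e\}.
\]
If $\n u_0(P)\neq0$, then $n_\e=1$ for small $\e$ \cite[Theorem 1.1]{GL}. We study the case $\n u_0(P)=0$.

Let $\mathbf H=\n^2u_0(P)$. We denote by $m$ the number of its negative eigenvalues counted with multiplicity, by $\ell$ the number of its distinct eigenvalues, and by $\ell_-$ the number of its distinct negative eigenvalues. We set
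\[
\Gamma(r)=\begin{cases}\frac{r^{2-N}}{N-2}&\hbox{if }N\ge3,\\ -\log r&\hbox{if }N=2,\end{cases}
\qquad\qquad \rho_\e=\left(\frac{u_0(P)}{\Gamma(\e)}\right)^{\frac1N}.
\]
The main result of \cite{GL} (Theorem 1.8 there) assumes that $\det\mathbf H\ne0$ and that
\begin{equation}\label{T}
\int_{\O_\e}\big(f(u_\e(y))-f(u_0(y))\big)\n_xG(x,y)\,dy=o\left(|x-P|+\frac{\rho_\e^N}{|x-P|^{N-1}}\right)
\end{equation}
when $|x-P|\to0$ and $|x-P|/\e\to\infty$, where $G$ is the Green function of $\O$. In our notation its conclusions are:
\begin{itemize}
\item[(A)] $n_\e=2m$ if the negative eigenvalues of $\mathbf H$ are simple;
\item[(B)] $n_\e\ge2m$ if some negative eigenvalue is multiple.
\end{itemize}
Condition \eqref{T} is checked in \cite{GL} for constant $f$ and for symmetric convex domains. The later works closest to ours are the following.
\begin{itemize}
\item Chen and Luo \cite{CL} studied the Hessian of the torsion function at its maximum in a planar convex domain with a small hole.
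\item Gladiali and Grossi \cite{GG} used holes at regular points of $u_0$ to produce additional critical points.
\item Gladiali, Grossi, Luo and Yan proved the analogue of (A) for the Robin function \cite{GGLY}, and then studied the Kirchhoff--Routh function \cite{GGLY2}. They observe in \cite{GGLY} that multiple eigenvalues call for a third order expansion, and leave the general case aside.
\item Abatangelo, Grossi and Li \cite{AGL} obtained pointwise expansions of capacitary potentials and eigenfunctions in $\O_\e$.
\end{itemize}
Our question is:
\begin{center}
\emph{what is $n_\e$ without \eqref{T}, and what is it when $\mathbf H$ has multiple or zero eigenvalues?}
\end{center}

The first answer involves a vector $b_\e$, which we call the \emph{drift}, and a family of vector fields:
\begin{equation}\label{drift}
b_\e=\frac1{\rho_\e}\fint_{\pa B(P,\rho_\e)}\n u_\e\,d\sigma,\qquad
F_b(y)=b+\mathbf Hy+\frac y{|y|^N},\quad y\in\R^N\setminus\{0\}.
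\end{equation}

\begin{teo}\label{t1}
Let $P$ be a nondegenerate critical point of $u_0$. The following statements hold for small $\e$.
\begin{enumerate}
\item If the negative eigenvalues of $\mathbf H$ are simple, then
\[
n_\e\le2\ell\le2N.
\]
If $P$ is a local maximum, then $n_\e\ge2$, whatever the multiplicities.
\item If $|b_\e|\to\infty$, then $n_\e=2$.
\item Suppose that $b_\e\to b$ and that all zeros of $F_b$ are nondegenerate, as happens for almost every $b$. Then $n_\e$ is the number of these zeros, and the critical points are $P+\rho_\e(y+o(1))$ with $F_b(y)=0$.
\item Condition \eqref{T} holds if and only if $b_\e\to0$. In that case $n_\e\ge2\ell_-$, with equality if the negative eigenvalues are simple.
\end{enumerate}
\end{teo}

For $N\ge3$ and a multiple negative eigenvalue, $n_\e$ can be infinite even if $\O$ is not a ball: consider the torsion function of an ellipsoid of revolution. In the plane there is a bound without any simplicity assumption. Let $\pa_\theta$ be the angular derivative about $P$.

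\begin{teo}\label{t2}
Let $N=2$, let $P$ be a nondegenerate critical point of $u_0$, and suppose that $\O$ is not a disc centered at $P$. Then $\pa_\theta u_0$ vanishes at $P$ to a finite order $k\ge2$, and
\[
n_\e\le2k\quad\hbox{for small }\e.
\]
\end{teo}

Next we suppose that $u_0$ is a \emph{nondegenerate solution}, that is, $-\Delta-f'(u_0)$ has trivial kernel in $H^1_0(\O)$. This holds, for instance, if $u_0$ is strictly stable. Unlike \eqref{T}, it is a condition on $u_0$ alone. The critical point $P$ may now be degenerate.

For a negative eigenvalue $\la$ of $\mathbf H$ put
\[
\Sigma_\la=\{y:\ \mathbf Hy=\la y,\ |y|=|\la|^{-1/N}\},
\]
and define
\begin{equation}\label{q}
q(y)=\frac16\n^3u_0(P)[y,y,y]-\begin{cases}0&\hbox{if }N\ge3,\\ \n R(P)\cdot y&\hbox{if }N=2.\end{cases}
\end{equation}
Here $\frac1{2\pi}\big(-\log|x-P|+R(x)\big)$ is the Dirichlet Green function of $-\Delta-f'(u_0)$ with pole $P$; the function $R$ is of class $C^1$. On a sphere of dimension zero, both points count as nondegenerate critical points of any function.

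Let $Z=\ker\mathbf H$. If $Z=\{0\}$ we put $\nu=0$. Otherwise the implicit function theorem gives a smooth map $\xi:Z\to Z^\perp$, defined near $0$, with $\xi(\zeta)=O(|\zeta|^2)$ and $\n u_0(P+\zeta+\xi(\zeta))\in Z$. We set $\hat u(\zeta)=u_0(P+\zeta+\xi(\zeta))-u_0(P)$ and assume:
\begin{itemize}
\item[(Z)] $\hat u(\zeta)=p(\zeta)+O(|\zeta|^{k+1})$, where $p\not\equiv0$ is homogeneous of degree $k\ge3$. Every critical point $\theta$ of $p$ on the unit sphere of $Z$ with $p(\theta)\le0$ is nondegenerate and has $p(\theta)<0$.
\end{itemize}
We let $\nu$ be the number of these points $\theta$.

\begin{teo}\label{t3}
Let $u_0$ be a nondegenerate solution with $\n u_0(P)=0$, and assume \textup{(Z)} if $\det\mathbf H=0$. Then $P$ is an isolated critical point, \eqref{T} holds, and $n_\e\ge2\ell_-+\nu$ for small $\e$.

Suppose also that $q|_{\Sigma_\la}$ is a Morse function for every multiple negative eigenvalue $\la$. Then for small $\e$
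\begin{equation}\label{count}
n_\e=\nu+\sum_{\la<0}\sharp\{\hbox{critical points of }q|_{\Sigma_\la}\},
\end{equation}
where the sum is over the distinct negative eigenvalues. These critical points of $u_\e$ are nondegenerate. They are given by
\[
P+\rho_\e\big(y+o(1)\big)\qquad\hbox{and}\qquad P+\left(\frac{\rho_\e^N}{k|p(\theta)|}\right)^{\frac1{k+N-2}}\big(\theta+o(1)\big),
\]
with $y$ a critical point of some $q|_{\Sigma_\la}$ and $\theta$ as in \textup{(Z)}. In particular $n_\e=2m+\nu$ if the negative eigenvalues are simple.
\end{teo}

\begin{cor}\label{c1}
Let $N=2$ and let $u_0$ be a nondegenerate solution with $\n u_0(P)=0$. For small $\e$:
\begin{enumerate}
\item if $\mathbf H$ is invertible and is not a negative multiple of the identity, then $n_\e=2m$;
\item if $\mathbf H$ has rank one and $\hat u(\zeta)=a\zeta^k+O(|\zeta|^{k+1})$ with $a\ne0$, then $n_\e=2m+\sharp\{\theta=\pm1:a\theta^k<0\}$;
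\item if $\mathbf H=0$, then $n_\e$ is the order of vanishing of $u_0-u_0(P)$ at $P$;
\item if $\mathbf H=\la I$ with $\la<0$ and $q|_{\Sigma_\la}$ is a Morse function, then $n_\e\in\{2,6\}$.
\end{enumerate}
\end{cor}

For analytic $f$, cases (1)--(3) cover all isolated critical points except maxima with a double eigenvalue. See \cite{G} for the structure of degenerate critical points in the plane.

The last theorem shows that our bounds are optimal.

\begin{teo}\label{t4}
Let $N\ge2$.
\begin{enumerate}
\item Let $\mathbf H$ be any negative definite symmetric matrix and $f\equiv-\operatorname{tr}\mathbf H$. There is a smooth strictly convex domain in which $u_0$ has a single critical point $P$, with Hessian $\mathbf H$, and $n_\e=2\ell_-$ for small $\e$.
\item For constant $f$ there is a smooth strictly convex domain with $n_\e=2^{N+1}-2$. For $N=2$ the bound in Theorem \ref{t2} is attained for each $k\ge2$.
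\item There are a domain $\O$, a function $f\in C^\infty(\R)$ and a sequence $u_\e$ satisfying \eqref{Pe} and \eqref{bd}, such that $P$ is a nondegenerate maximum of $u_0$ with simple eigenvalues and $n_\e=2$.
\end{enumerate}
\end{teo}

\begin{rem}
By (3), statement (A) is false in every dimension if \eqref{T} is simply omitted. By (1), statement (B) is false even when \eqref{T} holds, and $2\ell_-$ is the correct lower bound. For $\mathbf H=-2I$ we get two critical points instead of at least $2N$. The argument for (B) in \cite{GL} uses that the transversal derivatives of $u_\e$ vanish on the principal axes of $\mathbf H$. This is true under reflection symmetry, but not in general. All our references to \cite{GL} are to the arXiv preprint.
\end{rem}

\begin{rem}
We do not obtain an exact count when $q|_{\Sigma_\la}$ is not a Morse function, and we do not treat degenerate $P$ when $u_0$ is a degenerate solution or (Z) fails.
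\end{rem}

\begin{rem}
The idea of the proofs is that $u_\e$ behaves like $v_\e-\rho_\e^N\Gamma(|x-P|)$, where $v_\e\to u_0$ in $C^2$ at an unknown rate. The drift compares $\n v_\e(P)$ with $\rho_\e$, and $F_b$ is the rescaled gradient. For $N=2$, the equation $F_b=0$ is the Chang--Refsdal equation of gravitational lensing, for which the bound of four isolated solutions is known \cite{AE}. For $N\ge3$ we get the bound $2N$ by showing that the derivative of order $2\ell$ of a suitable scalar function is positive.
\end{rem}

In Section \ref{s2} we decompose $u_\e$, and in Section \ref{s3} we estimate its derivatives. Section \ref{s4} concerns the zeros of $F_b$. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{s5}, Theorem \ref{t3} in Section \ref{s6}, and Theorem \ref{t4} in Section \ref{s7}.

\section{Decomposition of the solution $u_\e$}\label{s2}

We take $P=0$ and write $B_r=B(0,r)$ and $\Gamma(x)=\Gamma(|x|)$. In this section and the next we use neither the sign of $u_\e$ nor any assumption on $\n u_0$.

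Let $T$ be the inverse of the Dirichlet Laplacian $-\Delta$ in $\O$. Let $G_0=\Gamma+R_0$, where $R_0$ is harmonic in $\O$ and $G_0=0$ on $\pa\O$. Put
\[
K(x)=|x|^{2-N},\ \gamma=\tfrac32\quad\hbox{if }N\ge3,\qquad\quad K(x)=1+\big|\log|x|\big|,\ \gamma=1\quad\hbox{if }N=2.
\]
The standard bounds $0\le G(x,y)\le CK(x-y)$ and $|\n_xG(x,y)|\le C|x-y|^{1-N}$ give
\begin{equation}\label{TK}
|\varphi|\le K\quad\Longrightarrow\quad|T\varphi|\le CK,\qquad|\n T\varphi(x)|\le C|x|^{1-N+\gamma}.
\end{equation}
Indeed $\int_\O|x-y|^{1-N}K(y)\,dy$ is $O(1)$ for $N=2$, $O(1+|\log|x||)$ for $N=3$, and $O(|x|^{3-N})$ for $N\ge4$.

Let $g=f(u_\e)-f(u_0)$ in $\O_\e$, let $g=0$ in the hole, and put $A=Tg$. The left side of \eqref{T} is $\n A(x)$. Since $g$ is bounded and tends to zero almost everywhere, $A\to0$ in $C^{1,1/2}(\overline\O)$. Define the numbers $\kappa$, $\rho$ and the function $e$ by
\[
\kappa\big(\Gamma(\e)+R_0(0)\big)=\fint_{\pa B_\e}(u_0+A),\qquad\rho=\kappa^{1/N},
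\]
\begin{equation}\label{split}
u_\e=u_0+A-\kappa G_0+e\quad\hbox{in }\O_\e.
\end{equation}
Then $\rho/\rho_\e\to1$ and $\e|\log\e|=o(\rho)$. Let $\omega$ be the oscillation of $u_0+A-\kappa R_0$ on $\pa B_\e$, so that $\omega\le C\e$. The next lemma is a standard comparison with the Green function; estimates of this kind appear in \cite{GL,AGL}.

\begin{lemma}\label{le}
We have $|e|\le C\omega\kappa K$ in $\O_\e$, and
\begin{equation}\label{ee}
|\n^je(x)|\le C\omega|\log\e|\,\kappa|x|^{2-N-j}\qquad\hbox{for }2\e\le|x|\le d,\ j=1,2.
\end{equation}
Moreover
\begin{equation}\label{rough}
\n u_\e(x)=\kappa\frac x{|x|^N}+O(1)\qquad\hbox{for }\e\le|x|\le d.
\end{equation}
\end{lemma}

\begin{proof}
The function $e$ is harmonic in $\O_\e$ and vanishes on $\pa\O$. On $\pa B_\e$, the function $-e$ is the difference between $u_0+A-\kappa R_0$ and its mean. Since $\kappa G_0\ge c>0$ on $\pa B_\e$, the maximum principle gives $|e|\le\omega$ and $|e|\le C\omega\kappa G_0$. Interior estimates in $B(x,|x|/2)$ give \eqref{ee}, and also $|\n e|\le C$ for $2\e\le|x|\le d$.

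The harmonic function $\e^{-1}e(\e y)$ is uniformly bounded, and its trace on $|y|=1$ is bounded in $C^{1,1/2}$. Boundary estimates give $|\n e|\le C$ for $\e\le|x|\le2\e$. Now \eqref{rough} follows from \eqref{split}.
\end{proof}

By \eqref{rough}, critical points $x_\e$ of $u_\e$ satisfy
\begin{equation}\label{far}
|x_\e|\ge c\,\kappa^{\frac1{N-1}},\qquad\hbox{and hence}\qquad|x_\e|/\e\to\infty.
\end{equation}

\section{Estimates for $\n u_\e$ and $\n^2u_\e$}\label{s3}

\begin{prop}\label{pz}
We can write $u_\e=v_\e-\kappa\Gamma+\kappa z_\e$, where $v_\e\to u_0$ in $C^2(\overline\O)$ and
\begin{equation}\label{z}
|x|^{N-1}|\n z_\e(x)|+|x|^N|\n^2z_\e(x)|\le C\big(|x|^\gamma+\e|\log\e|\big)\qquad\hbox{for }4\e\le|x|\le d/2.
\end{equation}
If $u_0$ is a nondegenerate solution, we can take $v_\e=u_0$. With this choice and $N=2$,
\begin{equation}\label{z2}
(\n z_\e)(\rho y)\to-\n R(0)\quad\hbox{in }C^1_{loc}(\R^2\setminus\{0\}).
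\end{equation}
\end{prop}

\begin{proof}
Put $g_1=f(u_0+A)-f(u_0)$ in $\O$ and $g_2=g-g_1$. Define
\[
v_\e=u_0+Tg_1,\qquad\kappa z_\e=Tg_2-\kappa R_0+e.
\]
As $g_1\to0$ in $C^1(\overline\O)$, Schauder estimates give $v_\e\to u_0$ in $C^2(\overline\O)$.

In $\O_\e$ we have $g_2=f(u_\e)-f(u_0+A)$, and the two arguments of $f$ differ by $e-\kappa G_0$. In the hole, $g_2$ is bounded and $\kappa K\ge c$. So Lemma \ref{le} gives
\begin{equation}\label{g2}
|g_2|\le C\kappa K\ \hbox{ in }\O,\qquad|\n g_2|\le C\kappa|x|^{1-N}\ \hbox{ for }2\e\le|x|\le d.
\end{equation}
By \eqref{TK}, $|\n Tg_2|\le C\kappa|x|^{1-N+\gamma}$. The gradient estimate for Poisson's equation \cite[Section 3.4]{GT}, applied to $\n Tg_2$ in $B=B(x,|x|/2)$, reads
\begin{equation}\label{osc}
|\n^2Tg_2(x)|\le C\Big(|x|^{-1}\operatorname*{osc}_B\n Tg_2+|x|\sup_B|\n g_2|\Big).
\end{equation}
The right side is $O(\kappa|x|^{\gamma-N})$. Together with \eqref{ee}, this proves \eqref{z}.

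Now let $u_0$ be nondegenerate. Write $g_1=a_\e A$, with $a_\e\to f'(u_0)$ uniformly. Then $(-\Delta-a_\e)A=g_2$. Fix $r>1$ with $K\in L^r(\O)$. For small $\e$ the operators $-\Delta-a_\e:W^{2,r}\cap W^{1,r}_0\to L^r$ have uniformly bounded inverses, so $\|A\|_{L^r}\le C\kappa$. Iterating $A=T(a_\e A)+Tg_2$ gives
\[
A=\sum_{i=0}^{N-1}(Ta_\e)^iTg_2+(Ta_\e)^NA.
\]
The operator $(Ta_\e)^N$ is uniformly bounded from $L^r$ to $L^\infty$, so \eqref{TK} yields $|A|\le C\kappa K$. Thus $|g|\le C\kappa K$, and then $|\n A|\le C\kappa|x|^{1-N+\gamma}$. By \eqref{split}, both bounds in \eqref{g2} hold for $g$. The first part of the proof, with $g$ in place of $g_2$, gives \eqref{z} for $\kappa z_\e=A-\kappa R_0+e$.

Finally let $N=2$ and take $r>2$. By dominated convergence $g_2/\kappa\to-f'(u_0)G_0$ in $L^r$. Hence $A/\kappa\to A_*$ in $W^{2,r}\subset C^1(\overline\O)$, where
\[
(-\Delta-f'(u_0))A_*=-f'(u_0)G_0.
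\]
It follows that $(-\Delta-f'(u_0))(G_0-A_*)=2\pi\delta_0$, that is, $R=R_0-A_*$. By \eqref{ee}, the contribution of $e$ to \eqref{z2} is $O(\e|\log\e|/\rho)$ in $C^1_{loc}$. So \eqref{z2} holds locally uniformly, and \eqref{osc} for $g$ gives the convergence of the derivatives.
\end{proof}

Put $\beta=\n v_\e(0)$. If $s=s_\e\to0$ and $s/\e\to\infty$, the proposition gives, in $C^1_{loc}(\R^N\setminus\{0\})$,
\begin{equation}\label{scale}
\n u_\e(sy)=\n v_\e(sy)+\frac{\kappa}{s^{N-1}}\Big(\frac y{|y|^N}+o(1)\Big),\qquad\n v_\e(sy)=\beta+s\big(\mathbf Hy+o(1)\big).
\end{equation}
Taking $s=\rho$, and then averaging over $|y|=\rho_\e/\rho$, we get
\begin{equation}\label{Fe}
\mathcal F_\e(y):=\frac1\rho\n u_\e(\rho y)=\frac\beta\rho+F_0(y)+o(1),\qquad b_\e=\frac\beta{\rho_\e}+o(1).
\end{equation}
If $b_\e\to b$, then
\begin{equation}\label{smooth}
\mathcal F_\e\to F_b\quad\hbox{in }C^\infty_{loc}(\R^N\setminus\{0\}).
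\end{equation}
This follows by interior regularity from $-\Delta\mathcal F_\e=\rho^2f'(u_\e(\rho y))\mathcal F_\e$ and $\n_y[u_\e(\rho y)]=\rho^2\mathcal F_\e$.

\begin{lemma}\label{lT}
If $\n u_0(0)=0$, then \eqref{T} holds if and only if $b_\e\to0$.
\end{lemma}

\begin{proof}
Use $v_\e=u_0+Tg_1$. As $x\to0$ and $\e\to0$,
\[
\n A(x)=\n Tg_1(x)+\n Tg_2(x)=\beta+o\big(|x|+\kappa|x|^{1-N}\big).
\]
The quantity $|x|+\kappa|x|^{1-N}$ is at least $\rho$, and equals $2\rho$ for $|x|=\rho$. So \eqref{T} means $\beta=o(\rho)$, and we conclude by \eqref{Fe}.
\end{proof}

\section{Properties of the limit vector field}\label{s4}

The \emph{multiplicity} of a zero $\bar y$ of a smooth vector field $F$ is the dimension of the quotient of $\R[[y-\bar y]]$ by the ideal generated by the Taylor series of the components of $F$. It does not change if we eliminate an unknown together with an equation by the implicit function theorem. The following fact is classical in singularity theory, and we include a proof.

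\begin{lemma}\label{lm}
Suppose that $\mathcal F_\e\to F$ in $C^\infty$ near $\bar y$, and that $\mathcal F_\e$ has $k$ distinct zeros tending to $\bar y$. Then $\bar y$ is a zero of $F$ of multiplicity at least $k$.
\end{lemma}

\begin{proof}
Call the zeros $y_0,\dots,y_{k-1}$, and let $\mathcal P$ be the space of polynomials of degree less than $k$. Those vanishing at the zeros form a subspace $I_\e$ of codimension $k$. Along a subsequence $I_\e$ tends to a subspace $I$ of codimension $k$.

The Kergin interpolant \cite{K,MM} of a smooth function $\varphi$ is
\[
\Pi_\e\varphi(y)=\sum_{j=0}^{k-1}\int_{\Delta_j}\n^j\varphi(s_0y_0+\dots+s_jy_j)[y-y_0,\dots,y-y_{j-1}]\,ds,
\]
where $\Delta_j$ is the standard simplex, of volume $1/j!$. It belongs to $\mathcal P$ and agrees with $\varphi$ at each $y_i$. So for any polynomial vector field $Q$ we have $\Pi_\e(Q\cdot\mathcal F_\e)\in I_\e$. In the limit, the Taylor polynomial of $Q\cdot F$ of degree $k-1$ at $\bar y$ lies in $I$. Hence the quotient defining the multiplicity maps linearly onto $\mathcal P/I$.
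\end{proof}

Let $\la_1,\dots,\la_\ell$ be the distinct eigenvalues of $\mathbf H$, and let $b^j$ be the projection of $b$ on the eigenspace of $\la_j$.

\begin{prop}\label{p2l}
Suppose that $\det\mathbf H\neq0$, and that $b^j\ne0$ whenever $\la_j$ is negative and multiple. Then $F_b$ has at most $2\ell$ zeros, counted with multiplicity.
\end{prop}

\begin{proof}
Put $a=2/N$ and introduce the unknown $t=|y|^{-N}>0$. The equation becomes
\begin{equation}\label{sys}
(\mathbf H+tI)y=-b,\qquad|y|^2=t^{-a},
\end{equation}
with the same multiplicities. Let $\Lambda(t)=\prod_{j=1}^\ell(t+\la_j)$ and
\[
D(t)=\Lambda(t)^2\Big(t^{-a}-\sum_{j=1}^\ell\frac{|b^j|^2}{(t+\la_j)^2}\Big).
\]

\noindent\emph{Step 1: $D$ has at most $2\ell$ zeros in $(0,\infty)$, counted with multiplicity.}
The function $D-t^{-a}\Lambda^2$ is a polynomial of degree at most $2\ell-2$. For $s\ge0$, the quotient $(\Lambda(t)^2-\Lambda(-s)^2)/(t+s)$ is a polynomial in $t$ of degree $2\ell-1$. Hence
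\[
\frac{d^{2\ell}}{dt^{2\ell}}\,\frac{\Lambda(t)^2}{t+s}=(2\ell)!\,\frac{\Lambda(-s)^2}{(t+s)^{2\ell+1}}.
\]
For $N=2$ we take $s=0$ and get $D^{(2\ell)}>0$, because $\Lambda(0)\ne0$. For $N\ge3$ we have $t^{-a}=c_a\int_0^\infty s^{-a}(t+s)^{-1}ds$ with $c_a>0$, and so
\[
D^{(2\ell)}(t)=c_a(2\ell)!\int_0^\infty\frac{s^{-a}\Lambda(-s)^2}{(t+s)^{2\ell+1}}\,ds>0.
\]
The claim follows from Rolle's theorem.

\smallskip
\noindent\emph{Step 2: the solutions of \eqref{sys} with $t=t_0$ have total multiplicity at most the order of vanishing of $D$ at $t_0$.}
If $\Lambda(t_0)\ne0$, we eliminate $y$ and are left with $D/\Lambda^2=0$.

If $t_0=-\la_j$, there is no solution unless $b^j=0$, and then $\la_j$ is simple. Let $\eta\in\R$ be the corresponding coordinate of $y$. Eliminating the other coordinates leaves
\[
(t-t_0)\eta=0,\qquad\eta^2=h(t):=t^{-a}-\sum_{i\ne j}\frac{|b^i|^2}{(t+\la_i)^2}.
\]
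If $h$ vanishes to order $r\ge0$ at $t_0$, then $D$ vanishes to order $r+2$. For $r=0$ there are at most two solutions, both simple. For $r\ge1$ the only solution has $\eta=0$, and the ideal contains $(t-t_0)h$. The quotient is then spanned by the $r+2$ elements $\eta,1,t-t_0,\dots,(t-t_0)^r$.
\end{proof}

For any symmetric $\mathbf H$, invertible or not, the zero set of $F_0$ is the union of the spheres $\Sigma_\la$. We treat them by the usual reduction near a nondegenerate critical manifold (see \cite{AM}).

\begin{lemma}\label{lb}
Let $\la<0$ be an eigenvalue of $\mathbf H$, and suppose that $\n\Phi_\e\to F_0$ in $C^1$ near $\Sigma_\la$. Then for small $\e$ the function $\Phi_\e$ has at least two critical points near $\Sigma_\la$, and exactly two if $\la$ is simple.

Suppose further that $\n\Phi_\e=F_0+\tau(\n Q+o(1))$ in $C^1$, where $0<\tau\to0$, $Q$ is smooth and $Q|_{\Sigma_\la}$ is a Morse function. Then these critical points are nondegenerate, and they converge bijectively to those of $Q|_{\Sigma_\la}$.
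\end{lemma}

\begin{proof}
We have $F_0=\n\Phi_0$ with $\Phi_0=\frac12\mathbf Hy\cdot y-\Gamma$. On $\Sigma_\la$,
\[
\n^2\Phi_0(y)=\mathbf H-\la I+N\la\frac{y\otimes y}{|y|^2},
\]
whose kernel is exactly the tangent space of $\Sigma_\la$. Use tubular coordinates $(\theta,w)$, with $\theta\in\Sigma_\la$. By the implicit function theorem, $\pa_w\Phi_\e=0$ defines a graph $w=w_\e(\theta)$. The critical points of $\Phi_\e$ correspond to those of $\theta\mapsto\Phi_\e(\theta,w_\e(\theta))$, and this correspondence preserves nondegeneracy. The reduced function has at least two critical points, and $\Sigma_\la$ consists of two points if $\la$ is simple.

Under the further assumption $w_\e=O(\tau)$ in $C^1$. Since $\Phi_0$ is smooth and $\pa_\theta\Phi_0(\theta,w)=O(|w|^2)$, the gradient of the reduced function is
\[
\pa_\theta\Phi_\e(\theta,w_\e(\theta))=\tau\big(\pa_\theta Q(\theta,0)+o(1)\big)\quad\hbox{in }C^1(\Sigma_\la).
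\]
This gives the second claim.
\end{proof}

\section{Proofs of the main results for arbitrary bounded solutions}\label{s5}

It is enough to prove each assertion along a subsequence of any given subsequence. So we may assume that $b_\e\to b$ or $|b_\e|\to\infty$.

\begin{proof}[\textbf{Proof of Theorem \ref{t1}}]
Let $x=x_\e\in B_d$ be critical points of $u_\e$. Then $x\to0$ by \eqref{bd}. By \eqref{far}, we can use \eqref{scale} with $s=|x|$, which gives
\begin{equation}\label{crit}
\beta+\mathbf Hx+\kappa\frac x{|x|^N}=o\big(|x|+\kappa|x|^{1-N}\big).
\end{equation}

\noindent\emph{Case 1: $|b_\e|\to\infty$.}
Here $\beta\to0$ and $|\beta|/\rho\to\infty$, and we may assume $\beta/|\beta|\to\vartheta$. Put $s=(\kappa/|\beta|)^{1/(N-1)}$, so that $\e\ll s\ll\rho\ll|\beta|$.

If $|x|=O(\rho)$, then $|x|=o(|\beta|)$, and \eqref{crit} gives $x/s\to-\vartheta$. If $|x|/\rho\to\infty$, then $\kappa|x|^{1-N}=o(|x|)$, and \eqref{crit} gives $x/|\beta|\to-\mathbf H^{-1}\vartheta$. On the other hand, by \eqref{scale},
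\[
\frac{\n u_\e(sy)}{|\beta|}\to\vartheta+\frac y{|y|^N},\qquad\frac{\n u_\e(|\beta|y)}{|\beta|}\to\vartheta+\mathbf Hy\qquad\hbox{in }C^1_{loc}(\R^N\setminus\{0\}).
\]
The points $-\vartheta$ and $-\mathbf H^{-1}\vartheta$ are nondegenerate zeros of the two limits. So there is exactly one critical point of each kind. This proves (2).

\smallskip
\noindent\emph{Case 2: $b_\e\to b$.}
As $\mathbf H$ is invertible, \eqref{crit} shows that $x/\rho$ stays in a compact subset of $\R^N\setminus\{0\}$. Its limit points are zeros of $F_b$, and the zero set of $F_b$ is compact. Hence (3) follows from \eqref{smooth} and the inverse function theorem. The assertion about almost every $b$ is Sard's theorem for $F_0$. Statement (4) follows from Lemma \ref{lT} and from Lemma \ref{lb} with $\Phi_\e(y)=\rho^{-2}u_\e(\rho y)$. Finally, \eqref{smooth}, Lemma \ref{lm} and Proposition \ref{p2l} show that
\begin{equation}\label{up}
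n_\e\le2\ell\quad\hbox{if $b^j\ne0$ for every multiple negative eigenvalue $\la_j$.}
\end{equation}
Together with Case 1, this gives the upper bound in (1).

\smallskip
It remains to prove the lower bound at a local maximum. Decreasing $d$, choose $r<d$ with $\min_{\pa B_r}u_0>\max_{\pa B_d}u_0$. Let $c_\e$ be the infimum of the maximum of $u_\e$ along paths in $\overline{B_d}\setminus B_\e$ joining the two boundary spheres. For small $\e$, the number $c_\e\ge\min_{\pa B_r}u_\e$ exceeds the values of $u_\e$ on both spheres. By the deformation lemma it is a critical value. If $c_\e$ is less than the maximum of $u_\e$ in this annulus, we have two critical points. Otherwise every radial segment contains a maximum point.
\end{proof}

For Theorem \ref{t2} we need a doubling estimate, proved by a familiar compactness argument. For a function $\psi$ vanishing on $\pa B_\e$, extended by zero in $B_\e$, put $h(r)=\big(\fint_{B_r}\psi^2\big)^{1/2}$.

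\begin{lemma}\label{ld}
Let $N=2$, $C_0>0$, $k\in\mathbb N$ and $L=2^{k+1/2}$. There is $r_0>0$ with the following property. Suppose that $\e/r_0\le r\le r_0$, that $\psi$ is smooth with $|\Delta\psi|\le C_0|\psi|$ in $\overline{B_{2r}}\setminus B_\e$, and that $\psi=0$ on $\pa B_\e$. Then
\[
h(2r)\le Lh(r)\quad\Longrightarrow\quad h(r)\le Lh(r/2).
\]
\end{lemma}

\begin{proof}
Otherwise take counterexamples with $r\to0$ and $\e/r\to0$, and consider $\psi(ry)/h(r)$. The extended function satisfies $-\Delta|\psi|\le C_0|\psi|$ weakly in $B_{2r}$. So the rescaled functions, which are bounded in $L^2(B_2)$, are locally uniformly bounded in $B_2$. A subsequence converges in $L^2_{loc}(B_2)$ to a locally bounded function which is harmonic in $B_2\setminus\{0\}$, and hence in $B_2$.

For this limit $h(1)=1$, $h(2)\le L$ and $h(1/2)\le1/L$. Also $h(r)^2=\sum_{j\ge0}c_jr^{2j}$ with $c_j\ge0$ and $\sum c_j=1$. Therefore
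\[
2\ge L^{-2}h(2)^2+L^2h(1/2)^2=\sum_jc_j\big(2^{2j-2k-1}+2^{2k+1-2j}\big)\ge\frac52,
\]
a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t2}}]
The function $\psi_0=\pa_\theta u_0$ solves $-\Delta\psi_0=f'(u_0)\psi_0$. If it vanished to infinite order at $0$, it would vanish in $\O$ by unique continuation. Since $u_0$ is positive in $\O$ and zero on $\pa\O$, every circle about $0$ meeting $\O$ would then lie in $\O$, and $\O$ would be a disc centered at $0$. So $k$ is finite, and $k\ge2$ because $\n u_0(0)=0$.

By Theorem \ref{t1}(2) and \eqref{up}, we have $n_\e\le4$ unless $\mathbf H=\la I$ with $\la<0$ and $b_\e\to0$. We consider this remaining case.

The function $\psi=\pa_\theta u_\e$ solves $-\Delta\psi=f'(u_\e)\psi$ and vanishes on $\pa B_\e$. It is bounded by \eqref{rough}, so $\psi\to\psi_0$ in $L^2(B_d)$. For $\psi_0$ the ratio $h(2r)/h(r)$ tends to $2^k<L$ as $r\to0$. Thus we can fix a small $r_1\le r_0$ such that $\psi$ satisfies $0<h(2r_1)<Lh(r_1)$ for small $\e$. By Lemma \ref{ld},
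\[
0<h(2r)\le Lh(r)\quad\hbox{for all }r=2^{-j}r_1\ge\e/r_0.
\]
Choose such a radius $r_*\in[\rho,2\rho)$ and put $\tilde\psi(y)=\psi(\rho y)/h(r_*)$. As in the lemma, a subsequence converges in $L^2_{loc}(\R^2)$ to a harmonic function $Q\not\equiv0$, with $\fint_{B_r}Q^2\le Cr^{2k+1}$ for $r\ge1$. Hence $Q$ is a polynomial of degree at most $k$. By \eqref{smooth}, $\rho^2f'(u_\e(\rho y))\to0$ in $C^\infty_{loc}(\R^2\setminus\{0\})$, so $\tilde\psi\to Q$ in the same sense.

The rescaled critical points approach the circle $\Sigma_\la$. The radial component of $\mathcal F_\e$ converges smoothly to $\la|y|+1/|y|$. So near $\Sigma_\la$ it vanishes exactly on a closed curve converging smoothly to $\Sigma_\la$. The critical points of $u_\e$ correspond to the zeros of $\tilde\psi$ on this curve.

Now $Q|_{\Sigma_\la}$ is a trigonometric polynomial of degree at most $k$, and it is nonzero by the maximum principle. It has at most $2k$ zeros counted with multiplicity. By Rolle's theorem $n_\e\le2k$ for small $\e$.
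\end{proof}

\section{Proofs of the main results when $u_0$ is nondegenerate}\label{s6}

\begin{proof}[\textbf{Proof of Theorem \ref{t3}}]
If $Z\ne\{0\}$, write points near $0$ as $x=\zeta+\xi(\zeta)+\eta$, with $\zeta\in Z$ and $\eta\in Z^\perp$. Then
\begin{equation}\label{M}
\n u_0(x)=\n\hat u(\zeta)+M(\zeta,\eta)\eta,\qquad M\hbox{ smooth},\quad M(0,0)=\mathbf H|_{Z^\perp}.
\end{equation}
By (Z) and Euler's identity, $\n p\ne0$ on $Z\setminus\{0\}$. So $0$ is an isolated critical point.

Take $v_\e=u_0$ in Proposition \ref{pz}. Then $\beta=0$, so $b_\e\to0$, and \eqref{T} holds by Lemma \ref{lT}. Taylor's formula, with \eqref{z} for $N\ge3$ and \eqref{z2} for $N=2$, gives
\begin{equation}\label{third}
\mathcal F_\e=F_0+\rho\big(\n q+o(1)\big)\quad\hbox{in }C^1_{loc}(\R^N\setminus\{0\}).
\end{equation}
By \eqref{far} and \eqref{scale}, critical points $x=x_\e\in B_d$ satisfy
\begin{equation}\label{polar}
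\n u_0(x)=-t\big(x+o(|x|)\big),\qquad t=\kappa|x|^{-N}.
\end{equation}
In particular $t$ is bounded, and we may assume that it converges.

\smallskip
\noindent\emph{Case 1: the limit of $t$ is positive.}
Then $x/\rho$ approaches one of the spheres $\Sigma_\la$. By \eqref{third} and Lemma \ref{lb}, there are at least $2\ell_-$ critical points of this kind. Under the Morse assumption they are nondegenerate, their number is the sum in \eqref{count}, and they have the stated location.

\smallskip
\noindent\emph{Case 2: $t\to0$.}
Then $\mathbf Hx=o(|x|)$, so $Z\ne\{0\}$ and $x=\zeta+o(|\zeta|)$. By \eqref{M}, the $Z^\perp$ component of \eqref{polar} gives $\eta=o(t|\zeta|)$. The $Z$ component then gives
\[
\n\hat u(\zeta)=-t\big(\zeta+o(|\zeta|)\big).
\]
Divide by $|\zeta|^{k-1}$. Along a subsequence $\zeta/|\zeta|\to\theta$ and $t|\zeta|^{2-k}\to\tau\in[0,\infty)$, with $\n p(\theta)=-\tau\theta$. Thus $kp(\theta)=-\tau\le0$. By (Z), $\theta$ is one of the $\nu$ points and $\tau>0$. With $\sigma=\kappa^{1/(k+N-2)}\gg\rho$, we have shown that
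\begin{equation}\label{loc}
\frac\zeta\sigma\to r_\theta\,\theta,\qquad\frac\eta{\sigma^{k-1}}\to0,\qquad\hbox{where }r_\theta=\big(k|p(\theta)|\big)^{-\frac1{k+N-2}}.
\end{equation}

Conversely, use the variables $\zeta=\sigma\zeta'$ and $\eta=\sigma^{k-1}\eta'$. As a function of $(\zeta',\eta')$, the point $x/\sigma$ tends to $\zeta'$ in $C^1_{loc}$. Since $\kappa\sigma^{1-N}=\sigma^{k-1}$, formulas \eqref{scale} and \eqref{M} give
\[
\sigma^{1-k}\n u_\e(x)\to\Big(\n p(\zeta')+\frac{\zeta'}{|\zeta'|^N}\Big)+\mathbf H\eta'\quad\hbox{in }C^1_{loc}\big((Z\setminus\{0\})\times Z^\perp\big).
\]
The term in brackets is the gradient of $r^kp(\theta)-\Gamma(r)$, in polar coordinates on $Z$. It vanishes at $r_\theta\theta$. There the mixed second derivatives are zero, the second radial derivative is $-(k+N-2)r_\theta^{-N}$, and the angular Hessian is invertible by (Z). So $(r_\theta\theta,0)$ is a nondegenerate zero of the limit field. Hence each of the $\nu$ points $\theta$ gives exactly one critical point satisfying \eqref{loc}, and it is nondegenerate. Adding the two cases proves the theorem.
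\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{c1}}]
Statements (1) and (2) are special cases of \eqref{count}.

If $\mathbf H=0$, then $f(u_0(0))=0$, so $w=u_0-u_0(0)$ satisfies $|\Delta w|\le C|w|$. By unique continuation $w$ has a first nonzero Taylor term $p$, of some degree $k$, and $p$ is harmonic. On the unit circle $p=c\cos(k\theta-\theta_0)$, so (Z) holds with $\nu=k$. This proves (3).

In (4), the derivative of $q$ along $\Sigma_\la$ is a trigonometric polynomial of degree at most $3$ with simple zeros. It changes sign under $y\mapsto-y$, so it has one or three zeros on each half circle.
\end{proof}

\section{Examples and counterexamples}\label{s7}

\subsection{The torsion problem}
Let $\mathbf H$ be negative definite and let $h$ be a harmonic polynomial with $h(x)=O(|x|^3)$. For small $\delta>0$ put
\[
u_0(x)=1+\tfrac12\mathbf Hx\cdot x+\delta h(x),
\]
and let $\O$ be the component of $\{u_0>0\}$ containing $P=0$. It is a smooth strictly convex perturbation of an ellipsoid. The function $u_0$ is a nondegenerate solution of \eqref{P0} with $f\equiv-\operatorname{tr}\mathbf H$, and $0$ is its only critical point in $\overline\O$. The solutions of \eqref{Pe} satisfy \eqref{bd}, and $A=0$.

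\begin{proof}[\textbf{Proof of Theorem \ref{t4}(1)}]
First let $\ell\ge2$. Let $x^j$ be the projection of $x$ on the $j$-th eigenspace, $d_j$ the dimension of this space, and $\mathbf v_j$ a unit vector in it. The cubic
\[
h(x)=\sum_{j=1}^\ell(x\cdot\mathbf v_j)\Big(|x^j|^2-\frac{d_j+2}{N-d_j}|x-x^j|^2\Big)
\]
is harmonic, and on $\Sigma_{\la_j}$ it is a positive multiple of $x\cdot\mathbf v_j$. So \eqref{count} gives $n_\e=2\ell$. (For $N=2$ both eigenvalues are simple, and the linear term in \eqref{q} plays no role.)

Now let $\ell=1$. Multiplying $u_0$ by a constant, we may assume $\mathbf H=-2I$. Take
\[
h=\operatorname{Re}\big(w^{N+2}+w^{N+3}\big),\qquad w=x_1+ix_2.
\]
We claim that $\n R_0(0)\ne0$ for small $\delta$. On $\pa\O$ we have $|x|^2=1+\delta h$, and so
\[
R_0=-\Gamma\big(\sqrt{1+\delta h}\big)=-\Gamma(1)+\frac\delta2h-\frac N8\delta^2h^2+O(\delta^3).
\]
Let $h_2$ be the harmonic polynomial equal to $h^2$ on the unit sphere. Then $h_2=h^2+O(\delta)$ on $\pa\O$. By the maximum principle,
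\[
R_0=-\Gamma(1)+\frac\delta2h-\frac N8\delta^2h_2+O(\delta^3)\quad\hbox{in }\O.
\]
The claim follows, because $\n h(0)=0$ and
\[
\pa_1h_2(0)=N\fint_{\pa B_1}x_1h^2=\frac N2\fint_{\pa B_1}|w|^{2N+6}>0.
\]

Fix such a $\delta$. In Lemma \ref{le} we have $\omega=O(\e^{N+2}+\kappa\e)=O(\e\rho^N)$. Also $\rho^{-1}\n h(\rho y)=O(\rho^N)$ in $C^1_{loc}$. Hence \eqref{split} and \eqref{ee} give
\[
\mathcal F_\e=F_0-\rho^{N-1}\big(\n R_0(0)+o(1)\big)\quad\hbox{in }C^1_{loc}(\R^N\setminus\{0\}).
\]
As in the proof of Theorem \ref{t1}, all rescaled critical points approach $\Sigma_{-2}$. A nonzero linear function has two critical points on a sphere, both nondegenerate. By Lemma \ref{lb}, $n_\e=2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t4}(2)}]
Identify $\R^N$ with $\{X\in\R^{N+1}:\sum X_i=0\}$, and take $\mathbf H=-2I$ and $h=\sum X_i^3$. No nonzero vector of this space is invariant under all permutations. So the linear form $\Delta h$ is zero, and $\n R_0(0)=0$. Thus $q=\delta h$, also for $N=2$.

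A critical point of $h$ on a sphere satisfies $3X_i^2=2\mu X_i+\mu'$ for all $i$. So its coordinates take exactly two values $\alpha_+>0>\alpha_-$. There is one such point for each nonempty proper subset $\{i:X_i=\alpha_+\}$ of the indices. The Hessian of the Lagrangian is $\pm3(\alpha_+-\alpha_-)$ times the identity on the two blocks of coordinates. The tangent space consists of the vectors with zero sum on each block. Hence these points are nondegenerate, and \eqref{count} gives $n_\e=2^{N+1}-2$.

For $N=2$ and $k\ge2$, take $u_0=1-|x|^2+\delta\operatorname{Re}(x_1+ix_2)^k$ and define $\O$ as above. Then $u_\e$ has $k$ axes of symmetry. Its maximum on each of the $2k$ half axes is a critical point, so equality holds in Theorem \ref{t2}.
\end{proof}

\subsection{A sequence of solutions with infinite drift}

\begin{proof}[\textbf{Proof of Theorem \ref{t4}(3)}]
Here the origin is the center of symmetry of the domain, not $P$. Let $X$ be the space of functions in $L^N(\O)$ which are even in each of $x_2,\dots,x_N$.

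\smallskip
\noindent\emph{Step 1: an affine problem.}
We construct a domain $\O$, symmetric in each coordinate, constants $\la,c$, and functions $u_0,\phi\in X$ vanishing on $\pa\O$, such that:
\begin{itemize}
\item[(a)] $-\Delta u_0=\la u_0+c$ and $u_0>0$ in $\O$, and $\n u_0\ne0$ on $\pa\O$;
\item[(b)] $\phi$ spans the kernel of $-\Delta-\la$ in $X$, and $\int\phi=0$;
\item[(c)] $u_0$ attains its maximum at a point $P$ of the $x_1$ axis, with negative simple Hessian eigenvalues, and $\phi(P)>0$, $\n\phi(P)\ne0$.
\end{itemize}

Let $J$ and $Y$ be radial solutions of $\Delta w+w=0$, where $J$ is regular with $J(0)=1$, and $Y\sim\Gamma$ at $0$. For $r$ in some interval $(0,r_0]$ we have $J',J'',Y'<0<Y''$. Both $J'$ and $Y'$ solve
\begin{equation}\label{ode}
\varphi''+\frac{N-1}r\varphi'+\Big(1-\frac{N-1}{r^2}\Big)\varphi=0.
\end{equation}
For small $r_1>0$ let $\varphi=-J'+\alpha Y'$, with $\alpha>0$ chosen so that $\varphi(r_1)=0$. Then $\varphi'>0$ on $(0,r_0]$. Let $r_2$ be the next zero of $\varphi$, and let $W=J-\alpha'Y$, with $\alpha'$ chosen so that $W(r_1)=W(r_2)$. As $r_1\to0$, we have $\alpha,\alpha'\to0$, and $r_2$ tends to the first positive zero of $J'$.

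The solution $W'$ of \eqref{ode} has zero integral over $(r_1,r_2)$, so it is independent of $\varphi$. By Sturm's separation theorem it has exactly one zero $r_*$ in $[r_1,r_2]$, which is interior and simple. On $[r_0,r_2]$ the pair $(W',\varphi')$ is uniformly close to $(J',-J'')$, which never vanishes. So we can fix $r_1$ with $\varphi'(r_*)\neq0$.

In the annulus $r_1<|x|<r_2$, one of the functions $V=\pm(W-W(r_1))$ is positive, and it solves $-\Delta V=V+c$ for a constant $c$. The function $\phi=\varphi(r)x_1/r$ is a Dirichlet eigenfunction with eigenvalue $1$. Since $\varphi>0$, this is the lowest eigenvalue for spherical harmonics of degree one, and it lies below all those for higher degrees. There is no radial eigenfunction with eigenvalue $1$. Indeed it would be a multiple of $W$, hence of $V>0$; then $1$ would be the first eigenvalue, although $\phi$ changes sign. So (b) holds with $\la=1$.

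Put $u_0=V+t_*\phi$ with $t_*>0$ small. Then (a) holds. The maximum point $P$ lies on the axis, near $(r_*,0,\dots,0)$, and $\phi(P)>0$, $\n\phi(P)\ne0$. The Hessian eigenvalues at $P$ are $V''(r_*)+O(t_*)$ and $-t_*\varphi(|P|)/|P|^2$, the latter with multiplicity $N-1$. This gives (c) for $N=2$.

For $N\ge3$ we split the multiple eigenvalue. Let $S(x)=\sum_{i\ge2}c_ix_i^2$, where the $c_i$ are distinct and have sum zero. Move the outer boundary to $r=r_2+\delta S(x/r)$. The simple eigenvalue in $X$ continues smoothly to $\la^\delta$, with an eigenfunction $\phi^\delta$ odd in $x_1$. The Dirichlet problem $-\Delta V^\delta=\la^\delta V^\delta+c$ has a unique solution even in all variables, which depends smoothly on $\delta$. Its derivative $\dot V$ at $\delta=0$ solves $(-\Delta-1)\dot V=\dot\la V$, with boundary values $0$ for $r=r_1$ and $-V'(r_2)S(x/r)$ for $r=r_2$.

Hence $\dot V$ is a radial function plus $\chi(r)S(x/r)$, with $\chi(r_1)=0$ and $\chi\not\equiv0$. Moreover $\chi(r_*)\ne0$, since otherwise $1$ would be an eigenvalue of degree two in a smaller annulus. At the maximum point of $V^\delta+t_*\phi^\delta$ the Hessian is diagonal, by symmetry. For $i,j\ge2$, the difference of its $i$-th and $j$-th entries is
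\[
\delta\big(2(c_i-c_j)\chi(r_*)r_*^{-2}+O(t_*)\big)+o(\delta).
\]
Choosing first $t_*$ and then $\delta$ small gives (a)--(c). From now on we normalize $\int\phi^2=1$.

\smallskip
\noindent\emph{Step 2: reduction to one equation.}
Put $U_t=u_0+t\phi$ and $f(s)=\la s+c+g(s)$, where $g$ is smooth, vanishes for $s\le\max u_0$, and satisfies $\|g\|_{C^2(\R)}\le\eta$. Let $T_\e$ be the inverse of the Dirichlet Laplacian in $\O_\e$, extended by zero in the hole, and let $T_0=T$. By the maximum principle,
\[
|T_\e w|\le C\|w\|_X,\qquad|T_\e w-Tw|\le C\|w\|_X\min\Big\{1,\frac{G(\cdot,P)}{\Gamma(\e)}\Big\}.
\]
So $T_\e\to T$ in the operator norm of $X$. For $0\le t\le1$ consider the system
\begin{equation}\label{LS}
u=T_\e\big(f(u)+\mu\phi\big),\qquad\int_\O(u-u_0)\phi=t,\qquad(u,\mu)\in X\times\R.
\end{equation}
By (b) and the Fredholm alternative, the operator $(u,\mu)\mapsto\big(u-T(\la u+\mu\phi),\int u\phi\big)$ is invertible. Fix $\eta$ small. For small $\e\ge0$, the contraction principle gives a unique solution $(u_{t,\e},\mu(t,\e))$ of \eqref{LS}. It is continuous in $t$ and converges as $\e\to0$, uniformly in $t$. The functions $u_{t,\e}$ are uniformly bounded.

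For $\e=0$, the pair $(U_t,0)$ solves \eqref{LS} up to the error $Tg(U_t)$. The contraction estimate and elliptic regularity give
\begin{equation}\label{close}
\|u_{t,0}-U_t\|_{C^1(\overline\O)}\le C_1\|g(U_t)\|_\infty\le Ct^2,
\end{equation}
with constants independent of $g$. Testing the equation with $\phi$ gives
\begin{equation}\label{mu}
\mu(t,0)=-\int_\O g(u_{t,0})\phi.
\end{equation}
By \eqref{close}, (a) and (c), there is $\bar t>0$, independent of $g$, such that
\begin{equation}\label{good}
u_{t,0}>0\hbox{ in }\O,\qquad\n u_{t,0}\ne0\hbox{ on }\pa\O\cup\{P\}\qquad\hbox{for }0<t\le\bar t.
\end{equation}

\smallskip
\noindent\emph{Step 3: choice of $g$.}
Let $t_n=2^{-n}\bar t$ and $M_n=\max U_{t_n}$. The function $t\mapsto\max U_t$ is convex and is at least $\max u_0+t\phi(P)$. So $M_n$ decreases strictly to $\max u_0$.

For $n\ge1$ take $g_n\in C^\infty_c((M_{n+1},M_{n-1}))$ with $0\le g_n\le1$ and $g_n(M_n)=1$. Since $\phi>0$ wherever $U_{t_n}>\max u_0$, we have $I_n:=\int g_n(U_{t_n})\phi>0$. Choose $\sigma_n>0$ successively, so small that:
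\begin{itemize}
\item $\sigma_n\|g_n\|_{C^{n+2}}\le2^{-n}\eta$;
\item $2\sigma_n\le\sigma_{n-1}$ and $4\sigma_n\|\phi\|_{L^1}\le\sigma_{n-1}I_{n-1}$, if $n\ge2$;
\item if $\|u-U_{t_n}\|_\infty\le2C_1\sigma_n$, then $g_j(u)=0$ for $j<n$ and $\int g_n(u)\phi>I_n/2$.
\end{itemize}
Then $g=\sum_{n\ge1}(-1)^n\sigma_ng_n$ is admissible in Step 2, and $\|g(U_{t_n})\|_\infty\le2\sigma_n$. By \eqref{close} and \eqref{mu},
\[
(-1)^{n+1}\mu(t_n,0)>\tfrac12\sigma_nI_n-2\sigma_{n+1}\|\phi\|_{L^1}\ge0.
\]

\smallskip
\noindent\emph{Step 4: conclusion.}
Fix $n$. For small $\e$, the function $\mu(\cdot,\e)$ has a zero $t(\e)\in(t_{n+1},t_n)$. Then $w_\e=u_{t(\e),\e}$ solves $-\Delta w=f(w)$ in $\O_\e$ and vanishes on $\pa\O_\e$. Along a sequence, $t(\e)\to\tau_n\in[t_{n+1},t_n]$, and $w_\e$ tends to the solution $u_{\tau_n,0}$ of \eqref{P0}. The convergence holds in $X$, and hence in $C^2_{loc}(\overline\O\setminus\{P\})$. So Sections \ref{s2} and \ref{s3} apply to $w_\e$.

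By \eqref{rough}, $w_\e$ increases along rays from $P$ for $\e\le|x-P|\le c_0\kappa^{1/(N-1)}$, with some $c_0>0$. Outside this region $w_\e-u_{\tau_n,0}\to0$ uniformly, by \eqref{split}. With \eqref{good} and the $C^1$ convergence near $\pa\O$, this shows that $w_\e>0$ in $\O_\e$ for small $\e$. Moreover, by \eqref{scale} and \eqref{good},
\[
\fint_{\pa B(P,\rho_\e)}\n w_\e\to\n u_{\tau_n,0}(P)\ne0.
\]
Hence we can choose a decreasing sequence $\e_n\to0$ and solutions $u_{\e_n}$ of \eqref{Pe} with $\|u_{\e_n}-u_{\tau_n,0}\|_X<1/n$ and $|b_{\e_n}|>n$. These solutions are uniformly bounded, and they converge to $u_0$ by \eqref{close}. The function $u_0$ solves \eqref{P0}, because $g(u_0)=0$. So \eqref{bd} holds, and Theorem \ref{t1}(2) gives $n_{\e_n}=2$ for large $n$.
\end{proof}

\end{document}
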